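\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\mub{\overline{\mu}}
\def\nub{\overline{\nu}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemA}{Lemma}[section]

\title{Uniform dynamics and optimal exchanges for Fisher-KPP propagation driven by a line of fast diffusion in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Fisher-KPP propagation in $\R^N$, $N\ge2$, in the presence of a line of fast diffusion, coupled to the surrounding field by two exchange kernels. We locate the front up to an error $O(\ln t)$ that is uniform over all kernels with bounded mass and support (radial if $N\geq3$). This gives a necessary and sufficient condition for the large time limit to commute with a singular limit of the kernels. For kernels concentrating at scale $\e$, the two limits commute in the plane, but not in $\R^3$. There, the line has no effect on the speed up to a time of order $\ln\ln(1/\e)$, and then drives the invasion at the largest speed that any line can produce. We also find the maximal spreading speed over all kernels of given masses. In the plane there are three explicit regimes, and the local model of Berestycki, Roquejoffre and Rossi is optimal in exactly one of them.
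\end{abstract}

\section{Introduction}

\paragraph{Presentation of the models}
Write $z=(x,y)\in\R\times\R^n$ and $N=n+1$. We consider the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{xx}u=-\mub u+\int\nu(y)v(t,x,y)\,dy & x\in\R,\ t>0,\\
\partial_tv-\Delta v=f(v)+\mu(y)u(t,x)-\nu(y)v(t,x,y) & z\in\R^N,\ t>0,
\end{cases}
\end{equation}
where $\mub=\int\mu$ and $\nub=\int\nu$. The unknown $u$ is the density of a population on a line, the road, and $v$ is its density in the field. Individuals leave the road according to $\mu$ and join it according to $\nu$. Units are chosen so that the diffusivity in the field and $f'(0)$ both equal $1$. Without the road, the spreading speed is then $2$.

For $N=2$ and $(\mu,\nu)=(\mub\delta_0,\nub\delta_0)$, this is the local model of Berestycki, Roquejoffre and Rossi \cite{BRR1}, in which the road speeds up the invasion if and only if $D>2$. Pauthier \cite{P1} introduced general kernels, still for $N=2$, and found the same threshold. In \cite{P2} he considered the scaling
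\begin{equation}\label{scaling}
\mu_\e(y)=\e^{-n}\mu(y/\e),\qquad \nu_\e(y)=\e^{-n}\nu(y/\e)
\end{equation}
with $n=1$. He proved, for small enough data, that the limits $\e\to0$ and $t\to+\infty$ commute along the road.

These works raise two questions on the role of the exchanges. For which families of kernels is the dynamics uniform, and what happens when it is not? Which kernels of given masses produce the fastest invasion? We answer both, in every dimension.

\paragraph{Assumptions}
We fix $D>1$ and $M>0$. The function $f$ is globally Lipschitz on $[0,\infty)$, of class $C^2$ on $[0,1]$, and
\[
f(0)=f(1)=0,\quad f'(0)=1,\quad 0<f(s)\le s\ \text{ on }(0,1),\quad f<0\ \text{ on }(1,\infty),
\]
with $\limsup_{s\to\infty}f(s)/s<0$.

We call $\cE$ the set of pairs $(\mu,\nu)$ of nonnegative, nonzero kernels, supported in the closed unit ball of $\R^n$, with $\mub,\nub\le M$, and such that:
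\begin{itemize}
\item if $n=1$, they are arbitrary measures;
\item if $n\ge2$, they are bounded radial functions, with no prescribed bound.
\end{itemize}
The initial datum $(u_0,v_0)$ is nonnegative, continuous and compactly supported, and $v_0\not\equiv0$ in $\{|y|>1\}$. The radius $1$ plays no special role and may be replaced by any other.

\paragraph{Main results of the paper}
The kernels act through one function and two numbers. For $\s>0$, let $\phi_\s$ be the bounded solution of
\[
-\Delta\phi+(\s+\nu)\phi=\mu\quad\text{in }\R^n,
\]
and set
\[
\gamma(\s)=\s\int\phi_\s,\qquad H(\s)=1+\s+\gamma(\s).
\]
The function $\gamma$ extends continuously to $0$, and $\gamma(0)$ is the rate at which individuals leave the road for ever. Define
\begin{gather}
\cA=\{(\xi,\s)\in[0,\infty)^2:\ (D-1)\xi^2\le H(\s)\},\nonumber\\
J(t,z)=\min_{\cA}\big[(1+\xi^2+\s)t-\xi|x|-\sqrt\s\,|y|\big],\nonumber\\
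\cW=\{J(1,\cdot)\ge0\},\qquad c^*=\min_{\cA,\ \xi>0}\frac{1+\xi^2+\s}{\xi}.\label{speed}
\end{gather}
Next, let $h$ solve $-\Delta h+\nu h=0$ in the ball $B_2\subset\R^n$, with $h=1$ on $\partial B_2$. Set
\[
a=\int h\mu,\qquad b=\int h\nu,\qquad T=\ln\Big(1+\frac1{a(\|u_0\|_\infty+b)}\Big).
\]
The numbers $a$ and $b$ are the effective rates of exit from the road and of entry to it. Thus $T$ is the logarithmic cost of using the road once. Finally, let
\[
E(t,z)=\max\Big\{t-\frac{|z|^2}{4t},\ J(t,z)-T\Big\}.
\]

\begin{theorem}\label{main}
Let $K>0$. There are constants $C$ and $t_0$, independent of $(\mu,\nu)\in\cE$, such that for $t\ge t_0$, $|y|\ge2$ and $|z|\le Kt$,
\begin{equation}\label{twosided}
t^{-C}\min\big(1,e^{E(t,z)}\big)\le v(t,z)\le C\min\big(1,t\,e^{E(t,z)}\big).
\end{equation}
Moreover, for every $\eta>0$ there is $R$, independent of $(\mu,\nu)$, such that $|v(t,z)-1|\le\eta$ whenever $t\geq R$, $|y|\ge R$ and $E(t,z)\ge C\ln t$.
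\end{theorem}

So the invaded region is the union of the ball of radius $2t$ and of the convex set $\{J(t,\cdot)\ge T\}$. A logarithmic error cannot be avoided: the homogeneous equation is a limiting case, and its front has a logarithmic delay \cite{Bramson,Gartner}. We do not determine the coefficient of the logarithm.

Let $X(t)$ be the supremum of the $x$ such that $v(t,x,y)\ge1/2$ for some $|y|\ge2$.

\begin{cor}\label{shape}
\begin{enumerate}
\item Uniformly over $\cE$,
\[
X(t)=\max\Big\{2t,\ \inf_{\cA,\ \xi>0}\frac{(1+\xi^2+\s)t-T}{\xi}\Big\}+O(\ln t).
\]
\item For fixed kernels, $X(t)/t\to c^*$, and $v(t,tz)\to\mathbf 1_{\cW}(z)$ for every $z\notin\partial\cW$ with $y\ne0$.
\item If $D\le2+\gamma(0)$, then $\cW$ is the closed ball of radius $2$. Otherwise $c^*>2$. One has $\gamma(0)=0$ if and only if $N\le3$.
\end{enumerate}
\end{cor}

The threshold $D=2$ is therefore independent of the exchanges in dimensions two and three, and only there.

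We turn to singular limits. Consider a sequence $(\mu_j,\nu_j)$ in $\cE$ whose shapes $\cW_j$ converge to some $\cW_\infty$. This always holds along a subsequence. We say that the dynamics is \emph{uniform} if
\[
v_j(t,tz)\to\mathbf 1_{\cW_\infty}(z)\quad\text{as }\min(t,j)\to\infty,
\]
for every $z\notin\partial\cW_\infty$ with $y\neq0$.

\begin{theorem}\label{singular}
\begin{enumerate}
\item The dynamics is uniform if and only if $(T_j)$ is bounded or $\cW_\infty$ is the closed ball of radius $2$.
\item If $N=2$ and the masses are bounded away from $0$, then $(T_j)$ is bounded. If $N\ge3$ and the supports of the $\nu_j$ shrink to the origin, then $b_j\to0$; hence $T_j\to\infty$ if $u_0\equiv0$.
\item Assume that $b_j\to0$, $a_j\to\gamma_\infty$ and $D>2+\gamma_\infty$. Set $\xi_0=\sqrt{(1+\gamma_\infty)/(D-1)}$. Then $c_j^*\to c_\infty:=\xi_0+1/\xi_0>2$ and, as $\min(t,j)\to\infty$,
\[
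X_j(t)=\max\big\{2t,\ c_\infty t-T_j/\xi_0\big\}+o(t).
\]
\item In particular, let $N=3$, $D>2$ and $u_0\equiv0$. Under the scaling \eqref{scaling}, as $t\to\infty$ and $\e\to0$ in any manner,
\[
X_\e(t)=\max\Big\{2t,\ \frac{D\,t}{\sqrt{D-1}}-2\sqrt{D-1}\,\ln\ln\frac1\e\Big\}+o(t).
\]
\end{enumerate}
\end{theorem}

The point $((D-1)^{-1/2},0)$ always belongs to $\cA$, so that $c^*\le D/\sqrt{D-1}$ for all kernels. In $\R^3$, a very thin road thus stays hidden for a long time, and then achieves this universal bound.

Our last result concerns the fastest exchanges. Fix the masses $\mub$ and $\nub$. For $n=1$ and $\beta>0$, we define a measure $\nu^\beta$ of mass $\nub$ and a number $m(\beta)$. If $\nub\le2\beta$, set
\[
\nu^\beta=\nub\delta_0,\qquad m(\beta)=\frac{2\beta}{2\beta+\nub}.
\]
If $\nub>2\beta$, let $\theta\in(0,\pi/4)$ be the solution of $8\cot\theta+8\theta-6-2\pi=\nub/\beta$, and let $\ell=(\pi/2-2\theta)/\beta$. Set $m(\beta)=\sin^2\theta$ and
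\begin{equation}\label{nubeta}
\nu^\beta=2\beta\cot\theta\;\delta_0+\beta^2\Big(\frac{3}{2\sin^2(\theta+\beta|y|/2)}-2\Big)\mathbf 1_{|y|<\ell}\,dy.
\end{equation}

\begin{theorem}\label{optimal}
Let $D>2$, and let $c^\sharp$ be the supremum of $c^*$ over all compactly supported kernels with masses $\mub,\nub$. If $N\ge3$, then $c^\sharp=D/\sqrt{D-1}$. If $N=2$, then $c^\sharp$ is given by \eqref{speed} with $H$ replaced by $H^\sharp(\s)=1+\s+\mub\,m(\sqrt\s)$, and the following holds.
\begin{enumerate}
\item If $D\nub^2\ge64(D-2)\mub$, then $c^\sharp=D/\sqrt{D-1}$. The supremum is not attained. It is approached by $(\mub\delta_0,\nu^\beta)$ as $\beta\to0$.
\item Otherwise $c^\sharp<D/\sqrt{D-1}$, and there is exactly one maximiser up to translation. It is $(\mub\delta_0,\nu^\beta)$, where $\beta^2$ is the unique positive solution of
\[
\frac{1+\s}{H^\sharp(\s)}-\frac{2}{(H^\sharp)'(\s)}=\frac1{D-1}.
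\]
\item The local model is a maximiser if and only if
\begin{equation}\label{localopt}
\frac{4+\nub^2}{4+\nub^2+2\mub}-\frac{4\nub^2}{2\nub^2+\mub}\ge\frac1{D-1}.
\end{equation}
\end{enumerate}
\end{theorem}

In the first regime, the maximising family $\nu^\beta$ converges to the heavy-tailed kernel $\frac{\nub}4\delta_0+6(|y|+16/\nub)^{-2}dy$.

\paragraph{Bibliographical background}
Spreading for the homogeneous equation goes back to Fisher, to Kolmogorov, Petrovsky and Piskounov, and to Aronson and Weinberger \cite{AW}. For the local model in the plane, the shape $\cW$ was found in \cite{BRR3}. Henderson and Lam \cite{HL} recovered it from a Hamilton-Jacobi equation, whose optimal paths follow the road and then cross the field. Our lower bound uses paths of the same kind. For kernels in the plane, $c^*$ is the speed obtained in \cite{P1}. In higher dimensions, fast diffusion on the boundary of a cylinder was studied in \cite{RTV,BGT}. We know of no earlier treatment of a line in $\R^N$ for $N\geq 3$.

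The optimisation problem was raised in \cite{P1}. It is proved there that a Dirac mass is the best $\mu$ when $\nu$ is a Dirac mass. It is also proved that small perturbations of a Dirac mass $\nu$ may either raise or lower the speed, depending on the parameters. By Theorem \ref{optimal}, any gain, including the one reported in \cite[Section 8]{P1} for self-similar kernels, requires \eqref{localopt} to fail. The infimum of the speed is the subject of \cite{P3}. For periodic scalar equations with growth rate of given mass, Dirac masses are optimal \cite{LLM}.

The value $c_\infty$ is an anomalous speed, of the type known for weakly coupled systems \cite{WLL,Holzer}. That small absorbing sets act through their capacity is classical \cite{RT}. Our lower bounds follow the idea of Freidlin \cite{Freidlin} and Bramson \cite{Bramson} of restricting the Feynman-Kac formula to paths along which the solution is small. The difficulty here is to lose only a power of $t$, uniformly in the kernels. For this we use the ballot theorem of Tak\'acs \cite{Takacs} and the size-bias identity of the Chen-Stein method.

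\paragraph{Organisation of the paper}
Section \ref{sec:transverse} gathers estimates on the problem in the variable $y$. The upper bound of Theorem \ref{main} is proved in Section \ref{sec:upper}, and the rest of that theorem in Section \ref{sec:lower}. Corollary \ref{shape} and Theorem \ref{singular} are deduced in Section \ref{sec:singular}. Section \ref{sec:optimal} proves Theorem \ref{optimal}. The appendix contains a lemma on compound Poisson processes.

\section{The transverse problem}\label{sec:transverse}

From now on, $c$ and $C$ denote positive constants that do not depend on $(\mu,\nu)\in\cE$, $t$ or $z$. We always write $\beta=\sqrt\s$. Brownian motions have generator $\Delta$.

It suffices to prove Theorem \ref{main} for bounded kernels, for which \eqref{sys} is a classical cooperative system. Indeed, for $n=1$ and measures, \eqref{sys} is understood in Duhamel form. It is well posed, because the heat semigroup maps measures in $y$ to $L^\infty$ with norm $O(t^{-1/2})$. Under weak convergence of the kernels, the solutions converge locally uniformly, by H\"older estimates and uniqueness. So does $E$, by Lemma \ref{Jlem} below. Uniform estimates therefore pass to the limit.

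\subsection{Prerequisite -- excursions and speed of propagation}

Let $P_s$ be the semigroup generated by $\Delta-\nu$ on $\R^n$, and $p_s(y,y')$ its symmetric kernel. An individual leaves the road at rate $\mub$, lands at a point with law $\mu/\mub$, and follows a Brownian motion $y_s$ until it is captured, at rate $\nu(y_s)$. Excursions of finite length $s$ thus occur with intensity
\[
\Pi(ds)=\Big(\int\nu\,P_s\mu\Big)ds,
\]
of total mass at most $\mub$. Let $\psi_\s$ be the bounded solution of $-\Delta\psi+(\s+\nu)\psi=\nu$. It is the Laplace transform of the capture time, so $0\le\psi_\s\le1$. Integrating the equation for $\phi_\s$ and using symmetry, we get
\begin{equation}\label{gamma}
\gamma(\s)=\mub-\int\nu\phi_\s=\mub-\int_0^\infty e^{-\s s}\,\Pi(ds)=\int(1-\psi_\s)\mu .
\end{equation}
Hence $\gamma$ is increasing and concave, and $0\le\gamma\le M$. Also, $\gamma(0)=0$ exactly when capture is almost sure, that is, when $n\le2$.

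The quantities $J$ and $c^*=c^*[H]$ make sense for any continuous concave function $H$ on $[0,\infty)$ which is $C^1$ on $(0,\infty)$, with $H(0)\ge1$ and $H'\ge1$. For such a function, set
\[
\xi(\s)=\sqrt{\frac{H(\s)}{D-1}},\qquad g(\s)=1+\s-\xi(\s)^2-\frac{2H(\s)}{H'(\s)}.
\]

\begin{lem}\label{Jlem}
\begin{enumerate}
\item $J(t,\cdot)$ is concave and $t-|z|^2/4t\le J\le t=J(t,0)$. On $\{|z|\le Kt\}$, the minimisers and the Lipschitz constant of $J$ are bounded in terms of $K$ only. For $x\ge t$, the slope of $J(t,\cdot,0)$ is at most $-\min(1/2,(D-1)^{-1/2})$.
\item If $H_j\to H$ pointwise on $(0,\infty)$, then $J_j(1,\cdot)\to J(1,\cdot)$ locally uniformly, and $c^*[H_j]\to c^*[H]$.
\item The function $g$ is strictly decreasing, and
\begin{equation}\label{gbound}
g(\s)\le1-\s-\xi(\s)^2-2/H'(\s).
\end{equation}
If $\xi(0)<1$, the minimum in \eqref{speed} is attained at a single point $(\xi(\s),\s)$. Here $\s=0$ if $g(0^+)\le0$, and $\s$ is the zero of $g$ otherwise.
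\end{enumerate}
\end{lem}

\begin{proof}
1. The function $J(t,\cdot)$ is an infimum of concave functions. Its bounds follow by dropping the constraint and by taking $\xi=\s=0$. The minimisers are bounded by coercivity. Either the constraint is inactive and $\xi=|x|/2t$, or it is active and $\xi\ge(D-1)^{-1/2}$. This gives the slope.

2. The convergence is locally uniform on $(0,\infty)$, and $H(\s+\eta)\ge H(\s)+\eta$, likewise for $H_j$. For large $j$, the shift $\s\mapsto\s+\eta$ therefore sends a given bounded part of either admissible set into the other. It raises the quantity to be minimised by at most $\eta t$. Finally, $c^*$ is the positive zero of $J(1,\cdot,0)$.

3. Let $\Lambda(\xi)$ be the least value of $1+\xi^2+\s$ with $(\xi,\s)\in\cA$, so that $c^*=\min\Lambda(\xi)/\xi$. For $\xi\le\xi(0)$ we have $\Lambda=1+\xi^2$. For $\xi>\xi(0)$ we have $\Lambda=1+\xi^2+H^{-1}((D-1)\xi^2)$, which is strictly convex, and $\Lambda-\xi\Lambda'=g(\s)$ at $\xi=\xi(\s)$. This gives the monotonicity of $g$ and the location of the minimum. Inequality \eqref{gbound} follows from $H\ge1+\s H'$.
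\end{proof}

\subsection{Uniform bounds on the resolvents}

Note that $h(y)$ is the probability of reaching $\partial B_2$ from $y$ before capture. If $n\ge2$, then $h$ is radial and nondecreasing. If $n=1$, the Green function of $(-2,2)$ is at most $1$, and Jensen's inequality gives
\begin{equation}\label{h1}
h\ge e^{-M}.
\end{equation}

\begin{lem}\label{resolvent}
Fix $\s_1$ and $R$, and let $q=1+1/n$. For $0<\s\le\s_1$:
\begin{enumerate}
\item $\phi_\s(y)\le Ca\beta^{-1}e^{-\beta|y|}$ and $\psi_\s(y)\le Cb\beta^{-1}$ for $|y|\ge2$;
\item $\int_{B_R}\psi_\s\le Cb\beta^{-1}$ and $\|\phi_\s\|_{L^q}\le C/\s$;
\item if $\gamma'(\s)\ge1$, then $a\ge c\s$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Outside $B_2$, the function $e^{-\beta|y|}$ is a supersolution. So $\phi_\s(y)\le\phi_\s(2y/|y|)e^{-\beta(|y|-2)}$, and $-\partial_r\phi_\s\ge\beta\phi_\s$ on $\partial B_2$. Green's formula gives
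\[
a=\s\int_{B_2}h\phi_\s+\int_{\partial B_2}(\phi_\s\partial_rh-\partial_r\phi_\s)\ge\beta\int_{\partial B_2}\phi_\s .
\]
Since $\phi_\s$ is radial or $n=1$, the first bound follows. The second is the case $\mu=\nu$.

2. In $B_2$, the maximum principle gives $\psi_\s\le1-h+\max_{\partial B_2}\psi_\s$. Since $-\Delta(1-h)=\nu h$, we have $\int_{B_2}(1-h)\le Cb$. For the last bound, use $\phi_\s\le(\s-\Delta)^{-1}\mu$ and the $L^q$ norm of the heat kernel.

3. By concavity, $\gamma(\s)\ge\s$. If $n=1$, conclude with \eqref{h1} and $\gamma\le\mub$. Let $n\ge2$, and choose $r_0\le1$ with $Mr_0^2\le n$. Starting from $y$, the expected time before capture, discounted at rate $\s$, is at most
\[
\frac{r_0^2}{2n}+\frac{h(y)}{\s h(r_0)},
\]
as one sees by stopping at the exit from $B_{r_0}$. Integrating against $\mu$, we get
\[
1\le\int\phi_\s\le\frac12+\frac{a}{\s h(r_0)}.
\]
Finally, $|\partial B_r|\,h'(r)=\int_{B_r}\nu h\le Mh(r)$, so $h(r_0)\ge c$.
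\end{proof}

\begin{lem}\label{kernel}
Let $Q$ be a compact subset of $\{|y|>1\}$. Then $p_s(y,y')\ge c$ for $y,y'\in Q$ and $s\in[1,5]$. Moreover, $p_s(y,y')\ge c\,h(y')$ for $y\in Q$, $|y'|\le1$ and $s\in[4,5]$.
\end{lem}

\begin{proof}
If $n=1$, the integral of $\nu$ along a Brownian bridge of duration at most $5$ has expectation at most $CM$. Both bounds then follow from Jensen's inequality.

If $n\ge2$, the first bound follows by comparison with the Dirichlet heat kernel of the connected set $\{|y|>1\}$. For the second, let $\tau$ be the exit time from $B_2$, and let $h_1(y)=\bE_y\exp(-\tau-\int_0^\tau\nu)$. The radial function $w=h_1/h$ solves
\[
(r^{n-1}h^2w')'=r^{n-1}h^2w,\qquad w(2)=1.
\]
As $r^{n-1}h^2$ is nondecreasing, $0\le w'(r)\le\int_0^rw$. Hence $w\ge1/\cosh2$. The probability of reaching $\partial B_2$ before time $3$ without being captured is therefore at least $h_1-e^{-3}h\ge h/5$. We conclude by the strong Markov property and the first bound.
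\end{proof}

\section{Uniform upper bounds}\label{sec:upper}

\paragraph{A uniform bound away from the road}
Choose $\s_2>0$ and $A\ge\|v_0\|_\infty$ such that $f(s)\le\s_2(A-s)$ for all $s\ge0$. Set $U=\|u_0\|_\infty+AM/\gamma(\s_2)$. By \eqref{gamma}, the pair $(U,A+U\phi_{\s_2})$ is a stationary supersolution of \eqref{sys}. The function $\phi_{\s_2}$ is subharmonic outside the unit ball. So for $|y|\ge2$ it is at most $C\int\phi_{\s_2}\le C\gamma(\s_2)$. Therefore
\begin{equation}\label{bounded}
v\le C\quad\text{for }|y|\ge2.
\end{equation}

\paragraph{Exponential supersolutions}
Since $f(v)\le v$, the solution lies below that of the linearised system. Split the field component of the latter as $v_1+v_2$, where
\[
\partial_tv_1-\Delta v_1=v_1-\nu v_1,\qquad v_1(0)=v_0.
\]
Comparison with the heat kernel gives $v_1\le Ce^{t-|z|^2/4t}$ for $t\geq1$ and $|z|\le Kt$.

Let $(\xi,\s)$ be in a bounded part of $\cA$, with $\s>0$, and let $\Lambda=1+\xi^2+\s$. For $R$ large, we have $v_1\le Ce^{-\xi x+(1+\xi^2)t}P_t\mathbf 1_{B_R}$. Set
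\[
U(t)=C\|u_0\|_\infty+C\int_0^te^{-\s s}\Big(\int\nu\,P_s\mathbf 1_{B_R}\Big)ds\le C\|u_0\|_\infty+C\int_{B_R}\psi_\s,
\]
and insert $U(t)e^{-\xi x+\Lambda t}(1,\phi_\s)$ in the linearised system. In the field equation, the remainder is $U'\phi_\s e^{-\xi x+\Lambda t}\ge0$. In the road equation, it is
\[
\big[U'+(H(\s)-(D-1)\xi^2)U\big]e^{-\xi x+\Lambda t}\ge\int\nu v_1\,dy .
\]
Hence $v_2\le U(t)e^{-\xi x+\Lambda t}\phi_\s$, and the same holds with $-x$ in place of $x$. By Lemma \ref{resolvent},
\[
v_2(t,z)\le C\s^{-1}e^{-T}e^{\Lambda t-\xi|x|-\beta|y|}\quad\text{for }|y|\ge2.
\]
Take a minimiser for $J(t,z)$ and add $1/t$ to its $\s$. This gives $v_2\le Cte^{J-T}$. Together with \eqref{bounded}, it proves the upper bound in \eqref{twosided}.

The choice $\xi=(D-1)^{-1/2}$, $\s=1$ also provides a constant $K_0$ such that
\begin{equation}\label{far}
E<0\quad\text{and}\quad v\le Ce^{-c|z|}\qquad\text{for }t\geq1,\ |z|\ge K_0t,\ |y|\ge2 .
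\end{equation}

\section{Uniform lower bounds}\label{sec:lower}

Consider the transverse process $y_s$ of Section \ref{sec:transverse}, and let $\varrho(s)$ be the time it spends on the road before time $s$. Add the horizontal coordinate
\[
x_s=x_0+B(A(s)),\qquad A(s)=s+(D-1)\varrho(s),
\]
where $B$ is an independent Brownian motion. By the Feynman-Kac formula, $u(t,\cdot)$ and $v(t,\cdot)$ are the densities of this process on the road and in the field, when it starts from the measure $(u_0,v_0)$ and each path receives the weight
\[
\exp\int_0^t\frac{f(v)}{v}(s,x_s,y_s)\,\mathbf 1_{\rm field}\,ds .
\]
Our assumptions give
\begin{equation}\label{rate}
f(v)/v\ge1-C\min(1,v).
\end{equation}
We recall that a Brownian bridge of duration $\tau$ stays above its chord minus $l$ with probability $1-e^{-l^2/\tau}$.

\subsection{Entering and leaving the road}

\begin{lem}\label{inout}
Let $Q=\{3/2\le|y|\le5/2\}$.
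\begin{enumerate}
\item $v(1,\cdot)\ge c$ on $[-1,1]\times Q$, and $u(6,\cdot)\ge c(\|u_0\|_\infty+b)$ on $[-1,1]$.
\item If $u(t_1,\cdot)\ge\theta$ on an interval $I$ of length $2$, then $v(t_1+6,\cdot)\ge ca\theta$ on $I\times Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $f(v)\ge-Cv$ and $\partial_tu-D\partial_{xx}u\ge-Mu+\int\nu v$.

We have $v(s)\ge e^{-Cs}e^{s\partial_{xx}}P_sv_0$. Lemma \ref{kernel} gives the bound on $v(1,\cdot)$. By symmetry of $p_s$, it also gives $\int\nu v\,dy\ge cb$ for $s\in[4,5]$ and $|x|\le1$. The bound on $u(6,\cdot)$ follows.

In the second statement, $u\ge c\theta$ on $[t_1+1,t_1+2]\times I$. Apply Duhamel's formula with the source $\mu u$, and use $P_s\mu\ge ca$ on $Q$ for $s\in[4,5]$.
\end{proof}

\subsection{Propagation in the field}

\begin{lem}\label{field}
Let $\omega\in\R^n$ be a unit vector, $z_1=(x_1,2\omega)$, and $z=(x,r\omega)$ with $r\ge2$. Let $t\geq2$, $1\le\tau\le t$ and $|z-z_1|\le K\tau$. If $v(t_1,\cdot)\ge\theta$ on $B(z_1,1/2)$, with $\theta\le1$, then
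\[
v(t_1+\tau,z)\ge t^{-C}\min(1,\theta e^{G}),\qquad G=\tau-\frac{|z-z_1|^2}{4\tau}.
\]
\end{lem}

\begin{proof}
Let $\theta'=\min(\theta,t^{-1},t^{-1}e^{-G})$. Let $V$ solve the homogeneous KPP equation in the half-space $\{y\cdot\omega>1\}$, with Dirichlet condition and initial datum $\theta'\mathbf 1_{B(z_1,1/2)}$. Then $V(s)\le v(t_1+s)$. With $p=(z-z_1)/2\tau$, we also have
\[
V(s,\zeta)\le C\theta'e^{-p\cdot(\zeta-z_1)+(1+|p|^2)s}.
\]
Write the Feynman-Kac formula for $V(\tau,z)$ in terms of bridges from $B(z_1,1/2)$ to $z$. Keep the bridges whose deviation from the chord has components larger than $-1/2$ along $(0,\omega)$ and along $(\pm1,0)$, where $\pm$ is the sign of $x-x_1$. These two components are independent, so this event has probability at least $c\tau^{-2}$.

Such bridges stay in the half-space, and along them $V\le C\theta'e^{(1-|p|^2)s}\le C/t$. By \eqref{rate}, their weight is at least $ce^\tau$. Thus $V(\tau,z)\ge c\theta'\tau^{-2-N/2}e^G$.
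\end{proof}

\subsection{Propagation along the road}

The next proposition is the main step. Its constants remain bounded for $\s$ as small as $1/t$, which is needed when the coupling is weak.

\begin{prop}\label{road}
Fix $\s_1$, and let $t\ge t_0$, $\s\in[1/t,\s_1]$ and $\xi=\xi(\s)$. Let $\rho>0$ satisfy $s_0:=\rho H'(\s)\le t$. Then there is a time $s_1\geq1$, with
\[
s_0-6\s^{-1}\ln t\le s_1\le s_0+3,
\]
which has the following property. Set
\begin{equation}\label{x1G1}
x_1=2\xi\big(s_1+(D-1)\rho\big),\qquad G_1=(1+\s-\xi^2)s_1-2(D-1)\xi^2\rho .
\end{equation}
If $u(t_1,\cdot)\ge\theta$ on $[-1,1]$, with $\theta\le1$, then
\[
u(t_1+s_1,x)\ge t^{-C}\min(1,\theta e^{G_1})\quad\text{for }|x-x_1|\le1 .
\]
\end{prop}

\begin{proof}
\textit{Step 1. Change of measure.} Start the transverse process on the road. Indexed by the time spent on the road, its excursions form a Poisson process. Let $F_\alpha$ be the total length of those begun up to road time $\alpha$, and let $F=F_\rho$. By \eqref{gamma},
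\[
d\widetilde\bP=e^{\rho\gamma(\s)-\s F}\,d\bP
\]
is a probability on the excursions begun up to road time $\rho$. Under $\widetilde\bP$, the intensity of each excursion is multiplied by $e^{-\s\cdot\text{length}}$. In particular, $(F_\alpha)$ is a compound Poisson process with L\'evy measure $e^{-\s s}\Pi(ds)$, and $\rho+F$ has mean $s_0$.

By Lemma \ref{poisson}, $\rho+F$ lies in $[s_0-6\s^{-1}\ln t,s_0+1]$ with probability at least $c/t$. The nonnegative part of this interval is covered by $t+2$ intervals of length $1$. So there is $s_1$ in the stated range with
\[
\widetilde\bP(s_1-2\le\rho+F\le s_1-1)\ge ct^{-2}.
\]

\textit{Step 2. Ordering the excursions.} The ballot theorem \cite{Takacs} states that a nondecreasing step process with exchangeable increments and $F_0=0$ satisfies
\[
\widetilde\bP\big(F_\alpha\le\kappa\alpha\ \text{ for all }\alpha\le\rho\ \big|\ F_\rho\big)=\Big(1-\frac{F_\rho}{\kappa\rho}\Big)_+ .
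\]
We apply it with $\kappa=(F+1)/\rho$. The right-hand side is then $1/(F+1)$. Since $s\le\varrho(s)+F_{\varrho(s)}$, we find that with $\widetilde\bP$-probability at least $ct^{-3}$,
\begin{equation}\label{good}
s_1-2\le\rho+F\le s_1-1\quad\text{and}\quad\varrho(s)\ge\frac{\rho}{s_1}\,s\ \text{ for all }s\le\rho+F .
\end{equation}

\textit{Step 3. Points where $\phi_\s$ is large.} The function $\phi_\s$ is not bounded uniformly over $\cE$. To deal with this, let
\[
L=\int_0^{\rho+F}\min\big(1,t^{-C_1}\phi_\s(y_s)\big)\mathbf 1_{\rm field}\,ds .
\]
Under $\widetilde\bP$, the mean occupation density of the field is $\rho\,\phi_\s\psi_\s\le t\phi_\s$. Lemma \ref{resolvent} gives
\[
\widetilde\bE L\le t^{1-C_1(q-1)}\int\phi_\s^q\le t^{-4},
\]
if $C_1$ is fixed large enough. Hence the event $\mathcal G$ on which \eqref{good} holds and $L\le1$ has $\widetilde\bP$-probability at least $ct^{-3}$. It follows that
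\[
\bP(\mathcal G)\ge ct^{-3}e^{\s(s_1-\rho)-\rho\gamma(\s)} .
\]
We also require the process to stay on the road from time $\rho+F$ to time $s_1$. This costs at most a factor $e^{-2M}$.

\textit{Step 4. The horizontal motion.} Let $\theta'=\min(\theta,t^{-C_1},t^{-C_1}e^{-G_1})$. Let $(\tilde u,\tilde v)$ be the solution of \eqref{sys} with datum $(\theta'\mathbf 1_{[-1,1]},0)$. It lies below $(u,v)(t_1+\cdot)$. With $\Lambda=1+\xi^2+\s$, the supersolutions of Section \ref{sec:upper} give
\[
\tilde v(s,x,y)\le C\theta'e^{\Lambda s-\xi x}\phi_\s(y).
\]
Condition on a transverse path selected in Step 3, and let $|x_0|\le1$ and $|x-x_1|\le1$. We have $A(s_1)=s_1+(D-1)\rho+O(1)$, so $x-x_0=2\xi A(s_1)+O(1)$. The density of $x_{s_1}$ at $x$ is therefore at least $ct^{-1/2}e^{-\xi^2A(s_1)}$.

With conditional probability at least $c/t$, the bridge of $B$ stays above its chord minus $1$. Then $x_s\ge2\xi A(s)-C$ for all $s\le s_1$. By \eqref{good},
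\[
\Lambda s-\xi x_s\le\frac{s}{s_1}G_1+C\quad\text{for }s\le\rho+F .
\]
So $\tilde v\le Ct^{-C_1}\phi_\s(y_s)$ along the path. By \eqref{rate}, the weight of the path is at least $e^{F-CL}\ge ce^{s_1-\rho}$. Multiplying all these factors, we obtain
\[
\tilde u(s_1,x)\ge\theta't^{-C}\exp\Big[(1+\s)(s_1-\rho)-\rho\gamma(\s)-\xi^2\big(s_1+(D-1)\rho\big)\Big].
\]
Since $H(\s)=(D-1)\xi^2$, the bracket equals $G_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $|z|\le Kt$ and $r=|y|\ge2$. We may assume $x\ge0$. Lemmas \ref{inout} and \ref{field} already give
\[
v(t,z)\ge t^{-C}\min\big(1,e^{t-|z|^2/4t}\big).
\]
It remains to prove the same bound with the exponent $J-T$.

\textit{Step 1. Choice of the path.} Let $\hat t=t-16$, and let $(\xi,\s)$ minimise
\[
\Phi=(1+\xi^2+\s)\hat t-\xi x-\sqrt\s\,r
\]
under the constraints $(D-1)\xi^2\le H(\s)$ and $\s\ge1/t$. This is a convex problem with a strictly feasible point, and its minimiser is bounded in terms of $K$. Let $\rho\ge0$ be the Lagrange multiplier of the first constraint. Set $s_0=\rho H'(\s)$ and $\tau_0=\hat t-s_0$. The optimality conditions read
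\[
x=2\xi\big(\hat t+(D-1)\rho\big),\qquad \tau_0\ge\frac r{2\beta},
\]
with equality in the second one unless $\s=1/t$. In all cases, $\s(\tau_0-r/2\beta)\le1$.

If $\rho>0$, then $\xi=\xi(\s)$ and we take $s_1$ from Proposition \ref{road}. If $\rho=0$, we take $s_1=0$. Define $x_1$ and $G_1$ by \eqref{x1G1}, and let $\tau_1=t-12-s_1$. Then
\[
1\le\tau_1-\tau_0\le4+6\s^{-1}\ln t,\qquad x-x_1=2\xi(\tau_1-4).
\]
We enter the road (Lemma \ref{inout}), follow it for a time $s_1$ (Proposition \ref{road}), leave it (Lemma \ref{inout}), and cross the field for a time $\tau_1$ (Lemma \ref{field}). With $\theta=c(\|u_0\|_\infty+b)\le1$, this gives
\begin{equation}\label{chain}
v(t,z)\ge t^{-C}\min\Big(1,\ a\min(1,\theta e^{G_1})\,e^{G_2}\Big),\qquad G_2=(1-\xi^2)\tau_1-\frac{r^2}{4\tau_1}.
\end{equation}

\textit{Step 2. The exponent.} Since $s_1+\tau_1=\hat t+4$, a direct computation gives
\[
G_1+G_2=\Phi-\frac{(\beta\tau_1-r/2)^2}{\tau_1}+O(1).
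\]
The fraction is at most $\s(\tau_1-r/2\beta)\le C\ln t$. Also, $\Phi\ge J(\hat t,z)\ge J(t,z)-C$. Therefore
\[
a\theta e^{G_1+G_2}\ge t^{-C}e^{J(t,z)-T}.
\]

\textit{Step 3. Saturation on the road.} It remains to remove the inner minimum in \eqref{chain}. Suppose first that $\rho=0$ or $g(\s)\le0$. We claim that $G_1\le C$. This is clear if $\rho=0$ or $\xi^2\ge1+\s$, and otherwise $G_1\le s_0g(\s)+C$. So the inner minimum is at least $c\theta e^{G_1}$.

Suppose now that $\rho>0$ and $g(\s)>0$. By \eqref{gbound}, we have $\xi^2+\s<1$ and $\gamma'(\s)>1$. The first inequality, with $r\le2\beta\tau_1$, gives $G_2\ge0$. The second, with Lemma \ref{resolvent}, gives $a\ge c/t$. Hence $ae^{G_2}\ge c/t$.

In both cases, \eqref{chain} and Step 2 yield the lower bound in \eqref{twosided}.

\textit{Step 4. Convergence to $1$.} Assume that $E(t,z)\ge C_2\ln t$. By \eqref{far}, $|z|\le K_0t$. Given $C_3$, the Lipschitz bound on $E$ lets us choose $C_2$ so that $E\ge0$ on $B(z,1)$ at time $t-C_3\ln t$. There, $v\ge t^{-C}$.

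If $|y|$ is large, $v$ solves the homogeneous equation in a large ball centred at $z$. Multiples of the principal Dirichlet eigenfunction of a fixed large ball, growing at rate at most $1/2$, are subsolutions as long as they stay below a fixed level. Taking $C_3=2C+2$, we get $v\ge c$ on $[t-\ln t,t]\times B(z,1)$.

Now let $t$ and $|y|$ tend to infinity, with arbitrary kernels. By \eqref{bounded}, the translates of $v$ converge, along subsequences, to a bounded entire solution of the homogeneous equation. This solution is at least $c$ on a unit ball at all negative times. By the hair-trigger effect \cite{AW}, it is at least $1$. It is at most $1$ because $f<0$ on $(1,\infty)$.
\qed

\section{Uniform spreading and singular limits}\label{sec:singular}

\paragraph{Proof of Corollary \ref{shape}}
The maximum in the first statement is the positive zero of $E(t,\cdot,0)$. For $x\ge t$, this function has slope at most $-c$ by Lemma \ref{Jlem}. Moreover, $E(t,x,0)-C|y|\le E(t,x,y)\le E(t,x,0)$ on $\{|z|\leq Kt\}$. The first statement thus follows from Theorem \ref{main} and \eqref{far}.

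Since $J(1,\cdot)$ is concave and equals $1$ at the origin, we have
\begin{equation}\label{margin}
J(1,\cdot)\ge\eta\ \text{ in }(1-\eta)\cW,\qquad J(1,\cdot)\le-\eta\ \text{ outside }(1+\eta)\cW .
\end{equation}
For fixed kernels, $J-T\le E\le J$, and the second statement follows.

By \eqref{speed}, $c^*\ge2$, with equality if and only if $(1,0)\in\cA$, that is, $D\le2+\gamma(0)$. In that case, every $(\xi,\s)$ with $\xi^2+\s=1$ is admissible. So $J(1,z)\le2-|z|$, and $\cW$ is the ball. The statement on $\gamma(0)$ was shown after \eqref{gamma}.
\qed

\paragraph{Proof of Theorem \ref{singular}}
The functions $\gamma_j$ are concave and uniformly bounded. Along a subsequence they converge on $(0,\infty)$, and then so do the shapes, by the proof of Lemma \ref{Jlem} and \eqref{margin}.

\textit{Statement 1.} If $(T_j)$ is bounded, uniformity follows from Theorem \ref{main} and \eqref{margin}. The same is true if $\cW_\infty$ is the ball, because $t-|z|^2/4t\le E_j\le J_j$.

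In the remaining case, $T_j\to\infty$ along a subsequence, and the interior of $\cW_\infty$ contains a point $z$ with $|z|>2$ and $y\ne0$. At the times $t_j=T_j/2$, we have $J_j-T_j\le-t_j$. Hence $E_j(t_j,t_jz)\le-ct_j$, and $v_j(t_j,t_jz)\to0$.

\textit{Statement 2.} For $N=2$, use \eqref{h1}. For $N\ge3$, suppose that $\nu$ is supported in $B_\e$. Then $h$ lies above the harmonic function of $B_2\setminus B_\e$ with boundary values $1$ on $\partial B_2$ and $0$ on $\partial B_\e$. So $b=\int_{\partial B_2}\partial_rh$ is at most the capacity of $B_\e$ in $B_2$, which tends to $0$ with $\e$.

\textit{Statement 3.} Fix $\s>0$. The function $w=1-\psi_\s-h$ solves $-\Delta w+\nu w=\s\psi_\s$ in $B_2$, with $w=-\psi_\s$ on $\partial B_2$. As $b_j\to0$, Lemma \ref{resolvent} shows that $\psi_\s\to0$ on $\partial B_2$ and in $L^1(B_2)$. Since $\psi_\s\le1$, it tends to $0$ in every $L^p(B_2)$ with $p<\infty$. Hence $w\to0$ uniformly, and \eqref{gamma} gives $\gamma_j(\s)-a_j\to0$.

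So $H_j\to H_\infty(\s)=1+\s+\gamma_\infty$. For this function, the least admissible value of $1+\xi^2+\s$ is
\[
\Lambda(\xi)=\max(1+\xi^2,\ D\xi^2-\gamma_\infty),
\]
and the two branches meet at $\xi_0<1$. The function $(\Lambda(\xi)t-T)/\xi$ increases for $\xi\ge\xi_0$. If $t-T\ge\xi_0^2t$, it decreases for $\xi\le\xi_0$, and its minimum is $c_\infty t-T/\xi_0$. If $t-T<\xi_0^2t$, its value at $\xi_0$ is less than $2t$. In both cases,
\[
\max\Big\{2t,\ \inf_\xi\frac{\Lambda(\xi)t-T}{\xi}\Big\}=\max\{2t,\ c_\infty t-T/\xi_0\}.
\]
By Lemma \ref{Jlem}, $c_j^*\to c_\infty$, and replacing $H_j$ by $H_\infty$ moves the zero of $E_j(t,\cdot,0)$ by $o(t)$. We conclude with Corollary \ref{shape}.

\textit{Statement 4.} For $n=2$, the operator $-\Delta+\nu_\e$ is scale invariant. So $h_\e(y)=k(|y|/\e)/k(2/\e)$, where $k$ is the positive radial solution of $-\Delta k+\nu k=0$ with $k(0)=1$. For $r\ge1$, we have $k(r)=k(1)+k'(1)\ln r$ with $k'(1)>0$. Hence $a_\e$ and $b_\e$ are both of exact order $1/\ln(1/\e)$. This gives $\gamma_\infty=0$ and $T_\e=2\ln\ln(1/\e)+O(1)$.
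\qed

\section{Optimal exchanges}\label{sec:optimal}

If $N\ge3$, take $\mu=(\mub/\nub)\nu$ and let the support of $\nu$ shrink to the origin. Then $b\to0$ and $a=(\mub/\nub)b\to0$. Theorem \ref{singular} gives $c^*\to D/\sqrt{D-1}$, which is the universal upper bound. From now on, $N=2$.

\subsection{The optimal kernel for a fixed decay rate}

Fix $\s=\beta^2>0$ and set $\chi=1-\psi_\s$. This is the bounded solution of
\begin{equation}\label{chi}
-\chi''+(\beta^2+\nu)\chi=\beta^2,
\end{equation}
and $\gamma(\s)=\int\chi\,d\mu$ by \eqref{gamma}.

\begin{prop}\label{calibration}
For every compactly supported measure $\nu\geq0$ of mass $\nub$, we have $\chi(0)\ge m(\beta)$, with equality if and only if $\nu=\nu^\beta$.
\end{prop}

\begin{proof}
Let $\chi_*$ be the solution of \eqref{chi} for $\nu^\beta$. Let $G>0$ be the decaying solution of $-G''+(\beta^2+\nu^\beta)G=\delta_0$.

\textit{Step 1. We have $\chi_*(0)=m(\beta)$, and $G\chi_*$ attains its maximum at every point of the support of $\nu^\beta$.}

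Suppose first that $\nub\le2\beta$, and put $s=e^{-\beta|y|}$. Then $\chi_*=1-(1-m)s$, and $G$ is proportional to $s$. Since $m\ge1/2$, the function $s(1-(1-m)s)$ increases on $[0,1]$, which proves the claim.

Suppose now that $\nub>2\beta$. We claim that, for some constant $\kappa>0$,
\[
\begin{array}{lll}
\chi_*=\sin^2(\theta+\beta|y|/2),\quad & G=\kappa/\chi_*\quad & \text{for }|y|\le\ell,\\[2pt]
\chi_*=1-s/2, & G=2\kappa s & \text{for }|y|\ge\ell,
\end{array}
\]
where now $s=e^{-\beta(|y|-\ell)}$. On $(0,\ell)$, these functions satisfy
\[
\chi_*''=\beta^2\Big(\frac12-\chi_*\Big),\qquad \frac{G''}{G}=\beta^2\Big(\frac{3}{2\chi_*}-1\Big).
\]
These are the two required equations for the density in \eqref{nubeta}, which is positive. At $y=\ell$ we have $\chi_*=1/2$, $\chi_*'=\beta/2$ and $G'/G=-\beta$, so both functions are $C^1$ there. At the origin, $\chi_*'$ jumps by $2\beta\cot\theta\,\chi_*(0)$, which matches the atom of $\nu^\beta$. The equation for $G$ at the origin reads $4\beta\cot\theta\,G(0)=1$, and this fixes $\kappa$. The mass of $\nu^\beta$ is
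\[
2\beta\cot\theta+4\beta\int_\theta^{\pi/4}\Big(\frac3{2\sin^2\vartheta}-2\Big)d\vartheta=\beta(8\cot\theta+8\theta-6-2\pi)=\nub .
\]
Finally, $G\chi_*=\kappa$ on $[-\ell,\ell]$, and $G\chi_*=\kappa s(2-s)\le\kappa$ outside.

\textit{Step 2. Comparison.} Let $w=\ln(\chi/\chi_*)$. This function is bounded and Lipschitz, and $w''$ is a measure. Divide \eqref{chi} by $\chi$, and subtract the same identity for $\chi_*$. This gives
\[
\nu-\nu^\beta=w''+2\frac{\chi_*'}{\chi_*}w'+w'^2+\frac{\beta^2}{\chi_*}(e^{-w}-1).
\]
Multiply by $\chi_*$, and use $e^{-w}-1\ge-w$ and the equation for $\chi_*$:
\[
\chi_*(\nu-\nu^\beta)\ge(\chi_*w)''-(\beta^2+\nu^\beta)\chi_*w+\chi_*w'^2 .
\]
Now integrate against $G$. The left-hand side is nonpositive, by Step 1 and because $\nu$ and $\nu^\beta$ have the same mass. We obtain
\[
\chi_*(0)\,w(0)\ge\int G\chi_*w'^2 .
\]
Hence $w(0)\ge0$. If $w(0)=0$, then $w\equiv0$ and $\nu=\nu^\beta$.
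\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

Proposition \ref{calibration} applies to all translates of $\nu$. So every pair of kernels satisfies
\begin{equation}\label{HH}
H(\s)\ge H^\sharp(\s),
\end{equation}
with equality at a given $\s=\beta^2>0$ if and only if the pair is a translate of $(\mub\delta_0,\nu^\beta)$. As $c^*[H]$ is nonincreasing in $H$, we get $c^\sharp\le c^*[H^\sharp]$.

The function $H^\sharp$ is concave, as a minimum of concave functions. It is $C^1$ on $(0,\infty)$, because the two branches of $m$, viewed as functions of $\nub/\beta$, both have value $1/2$ and slope $-1/8$ at $\nub/\beta=2$. As $\beta\to0$, we have $\theta\sim8\beta/\nub$. Therefore
\begin{gather*}
H^\sharp(0)=1,\qquad (H^\sharp)'(0^+)=1+\frac{64\mub}{\nub^2},\\
H^\sharp\Big(\frac{\nub^2}4\Big)=1+\frac{\nub^2}4+\frac\mub2,\qquad (H^\sharp)'\Big(\frac{\nub^2}4\Big)=1+\frac{\mub}{2\nub^2}.
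\end{gather*}
Let $g^\sharp$ be the function of Lemma \ref{Jlem} associated with $H^\sharp$. The condition $g^\sharp(0^+)\le0$ reads $D\nub^2\ge64(D-2)\mub$, and the condition $g^\sharp(\nub^2/4)\ge0$ is \eqref{localopt}.

Denote by $H_\beta$ the function $H$ of the pair $(\mub\delta_0,\nu^\beta)$. By \eqref{HH}, it is tangent to $H^\sharp$ at $\s=\beta^2$.

\paragraph{First case: $g^\sharp(0^+)>0$}
Let $\s^\sharp=\beta^2$ be the zero of $g^\sharp$, and let $\xi^\sharp$ be the corresponding value of $\xi$. By Lemma \ref{Jlem}, $c^*[H^\sharp]$ is attained only at $(\xi^\sharp,\s^\sharp)$, so it is less than $D/\sqrt{D-1}$. By tangency, the function $g$ associated with $H_\beta$ also vanishes at $\s^\sharp$. Hence $c^*[H_\beta]=c^*[H^\sharp]$, and $(\mub\delta_0,\nu^\beta)$ is a maximiser.

Consider any pair with $H(\s^\sharp)>H^\sharp(\s^\sharp)$. For this pair, we may increase $\xi$ from $\xi^\sharp$ while keeping $\s=\s^\sharp$. This lowers $(1+\xi^2+\s)/\xi$, because $g^\sharp(\s^\sharp)=0$ implies $(\xi^\sharp)^2<1+\s^\sharp$. So the pair is not a maximiser. Uniqueness follows from the equality case in \eqref{HH}.

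The maximiser is the local model if and only if $\beta\ge\nub/2$. Since $g^\sharp$ is decreasing, this is \eqref{localopt}.

\paragraph{Second case: $g^\sharp(0^+)\le0$}
Here \eqref{localopt} fails, and $c^*[H^\sharp]=D/\sqrt{D-1}$. By concavity and tangency,
\[
H_\beta(\s)\le H^\sharp(\beta^2)+(H^\sharp)'(0^+)\,\s .
\]
As $\beta\to0$, the right-hand side tends to $1+(H^\sharp)'(0^+)\s$. By Lemma \ref{Jlem}, the speed associated with this affine function is $D/\sqrt{D-1}$. Hence $c^*[H_\beta]\to D/\sqrt{D-1}$.

Finally, consider any kernels supported in $[-R,R]$. For $\s\le1$ and $y\ge R$, we have
\[
\phi_\s(y)=\phi_\s(R)e^{-\beta(y-R)}\ge\phi_1(R)e^{-\beta(y-R)}.
\]
So $\gamma(\s)\ge\phi_1(R)\sqrt\s$, and $H'(0^+)=+\infty$. It follows that $g(0^+)=1-1/(D-1)>0$. By Lemma \ref{Jlem}, $c^*<D/\sqrt{D-1}$, and the supremum is not attained.
\qed

\appendix
\section{A local estimate for compound Poisson variables}

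The following lemma takes the place of a local limit theorem in Proposition \ref{road}. It needs no lower bound on the variance.

\begin{lemA}\label{poisson}
Let $\Pi$ be a measure on $(0,\infty)$ of mass at most $M$. Let $\s\in[1/t,\s_1]$ and $\rho\le t$. Let $F$ be a compound Poisson variable with L\'evy measure $\rho e^{-\s s}\Pi(ds)$, and assume that its mean $\overline F$ is at most $t$. If $t$ is large enough in terms of $M$ and $\s_1$, then
\[
\bP\big(\overline F-6\s^{-1}\ln t\le F\le\overline F+1\big)\ge\frac1{8t}.
\]
\end{lemA}

\begin{proof}
Set $l=6\s^{-1}\ln t\ge1$. If $\bE|F-\overline F|\le1/2$, the result follows from Markov's inequality. Otherwise, $\bE(F-\overline F)_+>1/4$.

Let $S$ be independent of $F$, with law $\overline F^{-1}\rho se^{-\s s}\Pi(ds)$. The size-bias identity states that $\bE[F\varphi(F)]=\overline F\,\bE[\varphi(F+S)]$ for every bounded measurable $\varphi$. With $\varphi=\mathbf 1_{(\overline F,\infty)}$, it gives
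\[
\frac14<\bE(F-\overline F)_+=\overline F\,\bP(F\le\overline F<F+S)\le t\,\bP(\overline F-l<F\le\overline F)+\overline F\,\bP(S>l).
\]
The last term equals $\rho\int_l^\infty se^{-\s s}\Pi(ds)$. This is at most $2Mt^2e^{-\s l/2}=2M/t$, which is less than $1/8$ for large $t$.
\end{proof}

\end{document}
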